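# Runge-Kutta sampling of constrained Langevin dynamics in any codimension: exact order conditions, an order barrier, and methods of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Vilmart gave sufficient conditions for an ergodic Runge-Kutta projection method to sample the Gibbs measure on a hypersurface with order two. We determine the orders that their class of methods can reach in every codimension, without assuming ergodicity. We find necessary and sufficient conditions for order two. They are weaker than the known ones in codimension one, and new conditions appear in codimension two. We then prove that order three is impossible, for any number of stages, any number of noises and any local postprocessor. The barrier disappears once a stage may reuse the Lagrange multipliers of earlier stages: we obtain methods of every order $p$, in every codimension, with one random vector and $1+p(p-1)/2$ force evaluations per step.

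## 1 Introduction

Let $\zeta\colon\mathbb R^{m+q}\to\mathbb R^q$ and $V\colon\mathbb R^{m+q}\to\mathbb R$ be smooth, and set $g=\nabla\zeta$ and $f=-\nabla V$. We suppose that $\mathcal M=\{\zeta=0\}$ is compact and connected and that $g$ has rank $q$ on $\mathcal M$. We call $(\zeta,V)$ a *problem* of dimension $m\ge1$ and codimension $q\geq1$. The associated constrained overdamped Langevin equation is
$$dX=\Pi(X)f(X)\,dt+\Pi(X)\circ dW,\qquad X(0)\in\mathcal M,\tag{1.1}$$
where $\Pi(x)$ projects orthogonally onto $T_x\mathcal M$. A noise amplitude $\sigma\neq1$ can be removed by rescaling time and $V$. The generator of (1.1) is $\mathcal L=\frac12\Delta_{\mathcal M}+(\Pi f,\nabla)$. Its invariant measure is $d\mu_\infty=\rho_\infty d\sigma_{\mathcal M}$, where $\rho_\infty\propto e^{-2V}$ and $\sigma_{\mathcal M}$ is the surface measure. In molecular dynamics each frozen bond contributes one constraint, so $q$ is usually large.

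An integrator on $\mathcal M$ with stepsize $h$ has *order $p$ for the invariant measure* if, for every smooth $\phi$,
$$e(\phi,h):=\sup_{\mu^h}\Big|\int\phi\,d\mu^h-\int\phi\,d\mu_\infty\Big|=O(h^p),\tag{1.2}$$
where $\mu^h$ ranges over its invariant probability measures. For an ergodic integrator this is the usual definition.

The projected Euler scheme has order one in any codimension [13]; see [10] for a version adapted to penalized constraints. Laurent and Vilmart [11] introduced a class of Runge-Kutta projection methods for (1.1). For $q=1$ and ergodic methods, they obtained sufficient conditions for order two [11, Thm. 3.8] and a scheme with three evaluations of $f$. They left higher codimension for future work, and suggested postprocessors and additional noises as ways to improve the order [11, Rem. 3.1]. Bronasco and Laurent [4] raise the order in codimension one with modified vector fields, which involve derivatives of $f$ and $g$. The intrinsic frozen-flow methods rely on a frame of vector fields and on their flows. Schemes of weak order two are given in [3], and schemes of order two for the invariant measure in [5]. One of the latter extends the Leimkuhler-Matthews method [12] by postprocessing [17]. We know of no earlier one-step discretization of (1.1) of order above two that uses only values of $f$, $g$ and $\zeta$.

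We prove three results.

1. Order two in the class of [11] is equivalent to an explicit list of conditions (Theorem 3.1). There is one list for $q=1$ and one for all $q\ge2$. The scheme of [11] drops to order one for $q\ge2$. We give a scheme of order two for all $q$ with two evaluations of $f$.
2. No method in this class has order three on all problems of a given dimension $m\ge4$ and codimension $q$, even with several noises and a postprocessor (Theorem 3.5).
3. If the multipliers of earlier stages may be reused, every order is attained, with coefficients independent of $m$ and $q$ (Theorem 3.6).

Section 2 contains a criterion for order $p$ and two lemmas. Section 3 states the main results and constructs the integrators. The order two conditions are computed in Section 4, and the barrier is proved in Section 5.

## 2 High order approximation of the invariant measure

We consider integrators $X_{n+1}=\Phi(X_n,h,\sqrt h\,\xi_n)$, where $\Phi$ takes values in $\mathcal M$, is smooth near $\mathcal M\times\{0\}\times\{0\}$, and satisfies $\Phi(x,0,0)=x$. As in [11, Rem. 3.2], the i.i.d. vectors $\xi_n$ are bounded, so that the projections below exist for small $h$. In any statement about order $p$, the components of $\xi_n$ are independent and symmetric, with standard Gaussian moments up to order $2p$. The Gauss-Hermite rule with $p+1$ nodes provides such a law.

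Taylor's formula gives, uniformly on $\mathcal M$,
$$P_h\phi(x):=\mathbb E[\phi(X_1)\mid X_0=x]=\phi(x)+\sum_{j=0}^{p-1}h^{j+1}\mathcal A_j\phi(x)+O(h^{p+1}).\tag{2.1}$$
The differential operators $\mathcal A_j$ can be computed as if $\xi$ were Gaussian. The integrator is *consistent* if $\mathcal A_0=\mathcal L$. Adjoints are taken in $L^2(d\sigma_{\mathcal M})$.

For ergodic integrators, the implication (i)⇒(ii) below is due to [1] in Euclidean space and to [11, Thm. 2.5] on hypersurfaces. We avoid ergodicity by the Poisson equation argument of [15].

**Theorem 2.1.** *For a consistent integrator, the following are equivalent:*

(i) *$\mathcal A_j^*\rho_\infty=0$ for $1\le j<p$;*

(ii) *the integrator has order $p$ for the invariant measure;*

(iii) *some family of invariant measures satisfies $\int\phi\,d\mu^h=\int\phi\,d\mu_\infty+O(h^p)$ for all smooth $\phi$.*

*Moreover, for every initial condition, almost surely*
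$$\limsup_{N\to\infty}\Big|\frac1N\sum_{n<N}\phi(X_n)-\int\phi\,d\mu_\infty\Big|\le e(\phi,h).$$

*Proof.* The chain is Feller on a compact space, so invariant measures exist and (ii) implies (iii). By (2.1), each of them satisfies
$$\sum_{j<p}h^j\int\mathcal A_ju\,d\mu^h=O(h^p)\qquad\text{for smooth }u.\tag{2.2}$$
Under (iii) we may replace $\mu^h$ by $\mu_\infty$ in (2.2), which gives (i).

Assume (i), and put $\epsilon_h(\phi)=\int\phi\,d(\mu^h-\mu_\infty)$. The operator $\mathcal L$ is elliptic and symmetric in $L^2(\mu_\infty)$, and $\mathcal M$ is compact and connected. Hence $\mathcal Lu=\phi-\int\phi\,d\mu_\infty$ has a smooth solution, for which (2.2) reads
$$\epsilon_h(\phi)=-\sum_{j=1}^{p-1}h^j\epsilon_h(\mathcal A_ju)+O(h^p).$$
For $k<p$, a bound $O(h^k)$ valid for all test functions therefore improves to $O(h^{k+1})$. This proves (ii).

Finally, the strong law for bounded martingale differences gives $N^{-1}\sum_{n<N}(P_hu-u)(X_n)\to0$ almost surely, for all $u$ in a countable dense subset of $C(\mathcal M)$. So every limit point of the empirical measures is invariant. ∎

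Condition (i) is local in $(\zeta,V)$ for the methods of this paper. By the next lemma, a local identity that holds for all problems of given dimensions also holds on noncompact manifolds.

**Lemma 2.2.** *Let $\zeta$ and $V$ be smooth near $x_0$, with $\zeta(x_0)=0$ and $g(x_0)$ of rank $q$. Then they coincide near $x_0$ with the data of a problem.*

*Proof.* Let $\zeta_0$ be a full rank constraint defining a round $m$-sphere in $\mathbb R^{m+q}$. By the submersion theorem, $\zeta=\zeta_0\circ\Psi$ near $x_0$ for a local diffeomorphism $\Psi$. Cutting off the nonlinear part of $\Psi$ outside a small ball makes it a global diffeomorphism. It remains to cut off $V$. ∎

We shall compare integrators with the constrained Hamiltonian system
$$\ddot Q=2f(Q)+g(Q)\lambda,\qquad\zeta(Q)=0,\qquad Q_0=x,\quad\dot Q_0=\Pi(x)\xi.\tag{2.3}$$
Let $\mathcal X$ be its vector field on $T\mathcal M$. The operators (2.1) of the map $x\mapsto Q_{\sqrt h}$ are
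$$\mathcal H_j\phi(x)=\frac1{(2j+2)!}\,\mathbb E\big[(\mathcal X^{2j+2}\phi)(x,\Pi(x)\xi)\big].$$
The following fact is the basis of hybrid Monte Carlo [7, 14].

**Lemma 2.3.** *We have $\mathcal H_0=\mathcal L$ and $\mathcal H_j^*\rho_\infty=0$ for all $j$.*

*Proof.* The first claim follows from $\mathcal X^2\phi(x,v)=\nabla^2_{\mathcal M}\phi(v,v)+2(f,\nabla_{\mathcal M}\phi)$. The flow preserves the Liouville measure and the energy $|v|^2/2+2V$. It therefore preserves the law of $(x,\Pi(x)\xi)$, where $x\sim\mu_\infty$ and $\xi$ is Gaussian. Under this law $\mathcal XF$ has mean zero for every smooth $F$ that is polynomial in $v$. Take $F=\mathcal X^{2j+1}\phi$. ∎

## 3 High order integrators for constrained Langevin dynamics

### 3.1 Order two conditions in any codimension

The methods of [11] are
$$\begin{gathered}Y_i=X_n+h\sum_{j=1}^sa_{ij}f(Y_j)+\sqrt h\,d_i\xi_n+\Big(\sum_{j=1}^s\hat a_{ij}g(Y_j)\Big)\lambda_i,\\ \zeta(Y_i)=0\ \text{ if }\delta_i=1,\qquad X_{n+1}=Y_s.\end{gathered}\tag{3.1}$$
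Here $\lambda_i\in\mathbb R^q$, $\delta_i=\sum_j\hat a_{ij}\in\{0,1\}$, $\delta_s=1$, and row $i$ of $\hat A$ vanishes if $\delta_i=0$. We allow full real matrices $A$ and $\hat A$. Since $g^Tg$ is invertible, the implicit function theorem shows that the solution close to $X_n$ is an integrator in the sense of Section 2.

Let $b^T$ and $\hat b^T$ be the last rows of $A$ and $\hat A$, and let $c=A\mathbb 1$. Products and powers of vectors in $\mathbb R^s$ are componentwise. For instance, $d\hat Ad^2$ has entries $d_i\sum_j\hat a_{ij}d_j^2$. We write $\langle u\rangle=\hat b^Tu$ and
$$\bar\delta=\mathbb 1-\delta,\quad e=\bar\delta d,\quad\alpha=\hat Ad,\quad\gamma=\hat Ae,\quad\beta=b^Td,\quad\theta=\langle d\rangle.$$
The consistency conditions of [11] are
$$c_s=d_s=1,\qquad\langle e\rangle=0.\tag{3.2}$$
Finally, set $\chi=2\langle d\alpha\rangle+\theta^2-2\theta+\frac12$, $\pi_0=\langle d^2\rangle-\theta^2$, and
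$$\begin{gathered}\pi_1=\langle d\gamma\rangle,\quad\pi_2=\langle c\gamma\rangle-\pi_0,\quad\pi_3=\langle d\hat A(\bar\delta c)\rangle,\quad\pi_4=\langle d^2\gamma\rangle-\pi_0,\\ \pi_5=2\langle d^2\alpha\rangle-2\theta\langle d\alpha\rangle-\pi_0,\quad\pi_6=\langle d\hat Ad^2\rangle-\langle d\alpha^2\rangle,\quad\pi_7=\langle d\hat A(d\gamma)\rangle.\end{gathered}$$

**Theorem 3.1 (Order two conditions).** *Fix $m\ge2$ and $q\ge1$. A method (3.1) satisfying (3.2) is consistent. It has order two for the invariant measure on all problems of dimension $m$ and codimension $q$ if and only if*
$$\begin{aligned}
&\text{(C1)}&&\langle e^2\rangle=\langle e^3\rangle=\langle\bar\delta c\rangle=\langle ec\rangle=0,\\
&\text{(C2)}&&b^Tc=b^Td^2=2\beta-\tfrac12,\qquad b^T(\bar\delta c)=b^Te^2=b^T(d\gamma)=0,\\
&\text{(C3)}&&\langle c\rangle=\langle d^2\rangle=2\theta-\tfrac12,\qquad\langle Ae\rangle=\tfrac12-(1-\beta)(1-\theta),\\
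&\text{(C4)}&&\langle d\hat Ac\rangle=\langle d\hat Ad^2\rangle=\chi,\qquad\langle d^2\alpha\rangle=\langle d\alpha\rangle+\tfrac12\theta^2,\\
&\text{(C5)}&&\langle\bar\delta Ae\rangle=\langle d\hat Ae^2\rangle=\langle d\gamma^2\rangle=0,\\
&\text{(C6)}&&\begin{cases}\pi_1+\pi_2+\pi_3=\pi_1+\pi_4=\pi_5+\pi_6-3\pi_7=0&\text{if }q=1,\\ \pi_1=\dots=\pi_7=0&\text{if }q\ge2.\end{cases}
\end{aligned}$$
*These conditions are also sufficient when $m=1$.*

**Remark 3.2.** For $q=1$, the list in [11, Thm. 3.8] is equivalent to (C1)–(C6) together with two further equations, $\beta=\theta$ and $\langle d^3\rangle=2\theta-\frac12$. These arise from entries of the tables of [11] that differ from our calculation by terms that vanish under that list. For example, the coefficient of $\phi''(g,f'g)$ is tabulated as $-\beta-\theta$, whereas $\mathcal A_1(\zeta^2)=0$ forces the value $-2\beta$. The sufficiency statement of [11] is unaffected.

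If $\delta=\mathbb 1$, then $\pi_2=\pi_4=-\pi_0$, and the conditions for $q=1$ become
$$\begin{gathered}\theta^2=2\theta-\tfrac12,\qquad\beta=\theta,\qquad b^Tc=b^Td^2=\langle c\rangle=\langle d^2\rangle=\theta^2,\\ \langle d\hat Ac\rangle=\langle d\hat Ad^2\rangle=2\langle d\alpha\rangle,\qquad\langle d^2\alpha\rangle=\langle d\alpha\rangle+\tfrac12\theta^2,\qquad\pi_5+\pi_6=0.\end{gathered}\tag{3.3}$$
For $q\ge2$ there is exactly one more, namely $\pi_5=0$.

**Remark 3.3.** The four-stage scheme of [11, Appx. C] has $\delta=\mathbb 1$, $\theta\approx0.29289$, $\langle d\alpha\rangle\approx-0.02144$ and $\langle d^2\alpha\rangle\approx0.02145$. Thus $\pi_5\approx0.055$. In each codimension $q\ge2$ there are therefore problems on which it has only order one.

**Corollary 3.4.** *Let $\theta=1-1/\sqrt2$ and $a=(\sqrt2-1)/4$. The following method, in which every stage lies on $\mathcal M$, has order two for the invariant measure on every problem:*
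$$\begin{aligned}
Y_2&=X_n+4hf(X_n)+2\sqrt h\,\xi_n+g(X_n)\lambda_2,\\
Y_3&=X_n+\theta^2hf(X_n)+\theta\sqrt h\,\xi_n+g(X_n)\lambda_3,\\
Y_4&=X_n+\theta^2hf(X_n)+\theta\sqrt h\,\xi_n+g(Y_2)\lambda_4,\\
X_{n+1}&=X_n+hf(Y_3)+\sqrt h\,\xi_n+\big((1+a)g(Y_3)-a\,g(Y_4)\big)\lambda_5.
\end{aligned}$$
*No method (3.1)–(3.2) with a single explicit evaluation of $f$ has this property.*

*Proof.* Count $Y_1=X_n$ as a projected stage. Then $\delta=\mathbb 1$ and $c=d^2$. The weights $b$ and $\hat b$ are supported on stages 3 and 4, where $d=\theta$ and $\hat Ad^2=\alpha^2=2\alpha$. Moreover $\langle d\alpha\rangle=-2a\theta$ and $4a(1-\theta)=\theta$. This gives (3.3) and $\pi_5=0$.

If $f$ is evaluated only at stage $j$, and explicitly, then $b_j=1$ and $c_j=0$. Condition (C2) would require $0=d_j^2=2d_j-\frac12$. ∎

### 3.2 An order barrier

We now include the two extensions proposed in [11, Rem. 3.1].

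First, $d_i\xi_n$ may be replaced by $\sum_kd_{ik}\xi_n^{(k)}$, with finitely many independent noises. Each $d_i$ is then a vector, and consistency implies $|d_s|=1$.

Second, the samples may pass through a *local postprocessor*. This is a second map as in Section 2, with transition operator
$$\bar P_h=I+h\mathcal B_0+h^2\mathcal B_1+O(h^3),$$
where the coefficients of $\mathcal B_0$ and $\mathcal B_1$ are smooth functions of finitely many derivatives of $\zeta$ and $V$ at the current point. The identity and all Runge-Kutta maps qualify, including those that evaluate derivatives of $f$ and $g$.

**Theorem 3.5 (Order barrier).** *Fix $m\ge4$ and $q\ge1$. Take a consistent method (3.1), with any number of stages and noises, and any local postprocessor. There is a problem of dimension $m$ and codimension $q$, with $V=0$, for which no family of invariant measures satisfies*
$$\int\bar P_h\phi\,d\mu^h=\int\phi\,d\mu_\infty+O(h^3)\qquad\text{for all smooth }\phi.\tag{3.4}$$

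The maximal order of the class (3.1) is thus exactly two in every codimension. The conditions $\mathcal A_j=\mathcal L^{j+1}/(j+1)!$, $j\le2$, for weak order three have no solution either. The theorem makes no claim about tableaux designed for one particular constraint, or only for $m\le3$.

### 3.3 Methods of every order

In (3.1), all the gradients in stage $i$ are multiplied by the same $\lambda_i$. We relax this by replacing the last term with
$$\sum_{j<i}\sum_{k\le i}\hat a_{ijk}\,g(Y_j)\lambda_k.$$
The multipliers with $k<i$ are already known, so a stage still solves $q$ equations in $q$ unknowns.

The following method has this form. It applies Gragg's extrapolation [8] to the SHAKE discretization [16] of (2.3). The link between RATTLE and the projected Euler scheme appears in [13], and the use of high order Hamiltonian integrators for sampling goes back at least to [6].

For $l=1,\dots,p$, set $Y_0^l=X_n$ and compute
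$$\begin{aligned}
Y_1^l&=X_n+\frac h{l^2}f(X_n)+\frac{\sqrt h}l\xi_n+g(X_n)\lambda_1^l,\\
Y_{k+1}^l&=2Y_k^l-Y_{k-1}^l+\frac{2h}{l^2}f(Y_k^l)+g(Y_k^l)\lambda_{k+1}^l,\qquad1\le k<l,\\
X_{n+1}&=\sum_{l=1}^pw_lY_l^l+g(X_n)\lambda,\qquad w_l=\prod_{1\le k\le p,\ k\ne l}\frac{l^2}{l^2-k^2}.
\end{aligned}\tag{3.5}$$
In each line, the new multiplier is the small one that places the left side on $\mathcal M$.

**Theorem 3.6 (Arbitrary order).** *For every $p\ge1$ and every problem, method (3.5) is consistent and has order $p$ for the invariant measure. A step uses one random vector and the values of $f$ at $1+p(p-1)/2$ points.*

For example, order three needs four evaluations of $f$, with $w=(\frac1{24},-\frac{16}{15},\frac{81}{40})$.

*Proof.* The implicit function theorem, applied stage by stage, shows that (3.5) is an integrator in the sense of Section 2. Let $\Psi_\epsilon(x,v)=(x_1,v_1)$ be the RATTLE map [2] on $T\mathcal M$:
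$$u=v+\epsilon f(x)+g(x)\lambda,\qquad x_1=x+\epsilon u\in\mathcal M,\qquad v_1=\Pi(x_1)(u+\epsilon f(x_1)).$$
Writing the constraint as $\int_0^1g(x+t\epsilon u)^Tu\,dt=0$ shows that $\Psi_\epsilon$ is smooth through $\epsilon=0$. RATTLE is consistent with (2.3) and satisfies $\Psi_{-\epsilon}=\Psi_\epsilon^{-1}$ [9, Sect. VII.1.4]. Put $\tau=\sqrt h$. Eliminating the velocities shows that $Y_l^l$ is the position component of $\Psi_{\tau/l}^l(x,\Pi(x)\xi)$.

Let $U(\epsilon)=I+\epsilon\mathcal X+\cdots$ be the formal Taylor series of $F\mapsto F\circ\Psi_\epsilon$. Since $U(-\epsilon)=U(\epsilon)^{-1}$, its formal logarithm is odd. Hence
$$U(\tau/l)^l=\exp\big(\tau\mathcal X+\tau^3l^{-2}\mathcal X_3+\tau^5l^{-4}\mathcal X_5+\cdots\big).$$
For $k\le2p$, the coefficient of $\tau^k$ is a polynomial in $l^{-2}$ of degree less than $p$, with constant term $\mathcal X^k/k!$. The $w_l$ are the Lagrange weights that recover this constant term. Therefore
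$$\sum_lw_lY_l^l=Q_\tau+O(\tau^{2p+1}),$$
uniformly for $x\in\mathcal M$ and bounded $\xi$. The last projection is smooth and fixes $Q_\tau\in\mathcal M$, so $X_1=Q_\tau+O(\tau^{2p+1})$. It follows that $\mathcal A_j=\mathcal H_j$ for $j<p$. Lemma 2.3 and Theorem 2.1 complete the proof. ∎

## 4 Computation of the order two conditions

This section proves Theorem 3.1. By Theorem 2.1, we must decide when $\mathcal A_1^*\rho_\infty=0$.

### 4.1 Necessity of (C1)

By Lemma 2.2 we may use a flat manifold. Let $v$ and $z$ be one tangential and one normal coordinate; the others play no role. Take the constraint $z+\varepsilon z^le^{kv}$ with $l\in\{1,3\}$, and a constant force $(f_1,f_2)$. Write $(F_j',F_j'')$ for the two components of $\sqrt h\,d_j\xi+hc_jf$. To first order in $\varepsilon$, one step changes $v$ by
$$F_s'-\varepsilon kF_s''\big\langle\bar\delta\,(F'')^le^{k(v+F')}\big\rangle.$$
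For compactly supported $\phi$, differentiate $\int P_h\phi(v)\,e^{2f_1v}dv$ at $\varepsilon=0$ and substitute $y=v+F_s'$. The result is $-k\int\phi'(y)e^{(k+2f_1)y}dy$ times
$$\Big\langle\bar\delta\;\mathbb E[F_s''(F'')^l]\,\exp\big(\tfrac12hk^2(1-d)^2+hkf_1(1+c-2d)\big)\Big\rangle.$$
The coefficient of $h^2$ must vanish. For $l=3$ it equals $3\langle e^3\rangle$. For $l=1$ it equals
$$f_2^2\langle\bar\delta c\rangle+\tfrac12k^2\langle e(1-d)^2\rangle+kf_1\langle e(1+c-2d)\rangle.$$
Together with $\langle e\rangle=0$, this gives (C1).

### 4.2 Expansion of one step

Fix $x\in\mathcal M$. Multiplying $\zeta$ by a constant invertible matrix does not change the method. We may thus assume that the columns $n_k$ of $g(x)$ are orthonormal, and use them to identify $\mathbb R^q$ with the normal space $N$. Put $T=T_x\mathcal M$, $\Pi=\Pi(x)$ and $\Pi^\perp=I-\Pi$. Split $\xi=\eta+\nu$ and $f(x)=f^\parallel+f^\perp$ along $T\oplus N$.

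Near $x$, the manifold is the graph of a map $\psi\colon T\to N$ with $\psi(0)=0$ and $\psi'(0)=0$. We write nearby points as $x+v+\psi(v)+r$, with $v\in T$ and $r\in N$. Derivatives without a specified base point are taken at $x$, or at $v=0$. For $\ell\in N$, define tensors by
$$\begin{gathered}\psi'(v)^T\ell=S_\ell v+\tfrac12S'_\ell(v,v)+O(|v|^3),\\ \Omega(r,\ell)=\Pi(g'r)\ell,\qquad\Gamma(r,\ell)=\Pi g''(r,r)\ell,\qquad\omega(y)\ell=\Pi^\perp(g'y)\ell.\end{gathered}$$
Symmetry of the Hessians of $\zeta$ gives $(r,\omega(v)\ell)=(\Omega(r,\ell),v)$.

Let $D=-\Pi g$ and $E=\Pi^\perp g$. To first order, $E=I+\omega(v+r)$. When $r=0$ the columns of $g$ are normal to the graph, so $D=\psi'(v)^TE$. Therefore
$$D\ell=S_\ell v-\Omega(r,\ell)+\tfrac12S'_\ell(v,v)+S_{\omega(v)\ell}v-\tfrac12\Gamma(r,\ell)+\cdots,\tag{4.1}$$
where the omitted terms are bilinear in $(v,r)$ or of third order.

Put $\tau=\sqrt h$ and $F_i=\tau d_i\xi+\tau^2\sum_ja_{ij}f(Y_j)$. Eliminating $\lambda_i$ from (3.1) gives the coordinates of the stages:
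$$v_i=\Pi F_i+K_i\ell_i,\qquad r_i=\bar\delta_i\ell_i,\qquad\ell_i=\Pi^\perp F_i-\psi(v_i).\tag{4.2}$$
Here $K_i=\big(\sum_j\hat a_{ij}D(Y_j)\big)\big(\sum_j\hat a_{ij}E(Y_j)\big)^{-1}$ if $\delta_i=1$, and $K_i=0$ otherwise.

A superscript $(k)$ denotes the coefficient of $\tau^k$. The signs $+$ and $-$ denote its even and odd parts in $\nu$. From (4.1) and (4.2),
$$\begin{gathered}v_i^{(1)}=d_i\eta,\qquad\ell_i^{(1)}=d_i\nu,\qquad K_i^{(1)}\ell=\alpha_iS_\ell\eta-\gamma_i\Omega(\nu,\ell),\\ \ell_i^{(2)}=c_if^\perp-\tfrac12d_i^2\psi''(\eta,\eta),\qquad v_i^{(2)}=c_if^\parallel+d_i\alpha_iS_\nu\eta-d_i\gamma_i\Omega(\nu,\nu).\end{gathered}$$
By (3.2), $v_s^{(1)}=\eta$ and $v_s^{(2)}=f^\parallel+\theta S_\nu\eta$. The Christoffel symbols of the coordinates $v$ vanish at $x$, so $\mathcal A_0=\mathcal L$.

At the next order, the bilinear term omitted in (4.1) is odd in $\nu$. We obtain
$$\begin{aligned}
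K_i^{(2)+}\ell={}&(\hat Ac)_iS_\ell f^\parallel-(\hat A(d\gamma))_iS_\ell\Omega(\nu,\nu)-(\hat A(\bar\delta c))_i\Omega(f^\perp,\ell)\\
&+\tfrac12(\hat Ae^2)_i\big[\Omega(\psi''(\eta,\eta),\ell)-\Gamma(\nu,\ell)\big]+\tfrac12(\hat Ad^2)_iS'_\ell(\eta,\eta)\\
&+(\hat Ad^2-\alpha^2)_iS_{\omega(\eta)\ell}\eta+\gamma_i^2\Omega(\nu,\omega(\nu)\ell),\\[2pt]
v_i^{(3)-}={}&(Ae)_i\Pi f'\nu-\gamma_i\Omega(\nu,\ell_i^{(2)})+d_iK_i^{(2)+}\nu.
\end{aligned}\tag{4.3}$$

Assume (C1) from now on. At an unprojected stage, expand $g(Y_j)-g(Y_j-r_j)$ through order $\tau^3$. Apart from $\tau^3g'r_j^{(3)}$, each term depends on $j$ only through one of the factors $d_j,d_j^2,d_j^3,c_j,c_jd_j$. By (3.2) and (C1), these terms cancel in the sum with weights $\hat b_j$. Writing $E_j=E(Y_j-r_j)$, we get
$$K_s\ell=\sum_j\hat b_j\psi'(v_j)^TE_j\langle E\rangle^{-1}\ell-\tau^3\Omega(\langle r^{(3)}\rangle,\ell)+O(\tau^4).$$
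In particular, $K_s^{(2)-}\ell=\langle d\alpha\rangle S_\ell S_\nu\eta$ and
$$\begin{aligned}K_s^{(3)-}\ell={}&S_\ell\langle v^{(3)-}\rangle+\langle d^2\alpha\rangle S'_\ell(\eta,S_\nu\eta)-\langle\bar\delta Ae\rangle\Omega(\Pi^\perp f'\nu,\ell)\\&+\big(\langle d^2\alpha\rangle-\theta\langle d\alpha\rangle\big)\big[S_{\omega(\eta)\ell}S_\nu\eta+S_{\omega(S_\nu\eta)\ell}\eta\big].\end{aligned}\tag{4.4}$$

Set
$$L_2=f^\perp-\tfrac12\psi''(\eta,\eta),\qquad L_3(\beta)=\beta\Pi^\perp f'\eta-\psi''(\eta,f^\parallel)-\tfrac16\psi'''(\eta,\eta,\eta).$$
These are $\ell_s^{(2)}$ and $\ell_s^{(3)+}$. The remaining terms that contribute to $\mathcal A_1$ are
$$\begin{aligned}
v_s^{(3)+}={}&\beta\Pi f'\eta+\theta S_{L_2}\eta+\langle d\alpha\rangle S_\nu^2\eta,\\
v_s^{(4)+}={}&\Pi f'\big[b^Tc\,f^\parallel+b^T(\bar\delta c)f^\perp-b^T(d\gamma)\Omega(\nu,\nu)+\tfrac12b^T(d^2-e^2)\psi''(\eta,\eta)\big]\\
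&+\tfrac12b^Td^2\,\Pi f''(\eta,\eta)+\tfrac12b^Te^2\,\Pi f''(\nu,\nu)\\&+\theta S_{L_3(\beta)}\eta+K_s^{(2)+}L_2+K_s^{(3)-}\nu.
\end{aligned}\tag{4.5}$$

In the same coordinates, (2.3) reads
$$\ddot v=2\Pi f(Q)+\psi'(v)^T\Big(2\Pi^\perp f(Q)-\frac{d^2}{dt^2}\psi(v)\Big).$$
Its Taylor coefficients are $v_Q^{(1)}=\eta$, $v_Q^{(2)}=f^\parallel$, $v_Q^{(3)}=\frac13(\Pi f'\eta+S_{L_2}\eta)$ and
$$v_Q^{(4)}=\tfrac1{12}\Pi\big[2f'f^\parallel+f'\psi''(\eta,\eta)+f''(\eta,\eta)\big]+\tfrac12S_{L_3(1/3)}\eta+\tfrac16S_{L_2}f^\parallel+\tfrac1{12}S'_{L_2}(\eta,\eta).\tag{4.6}$$

### 4.3 Integration by parts

We sum over repeated normal indices $k,l$, and write $S_k=S_{n_k}$ and $\Omega_{kl}=\Omega(n_k,n_l)$. Set
$$\begin{gathered}H=\mathbb E\,\psi''(\eta,\eta),\qquad u=f^\perp-\tfrac12H,\qquad\Sigma=S_kS_k,\qquad Z=S_k\Pi f'n_k,\\ P_k=\mathbb E\,S_k'(\eta,\eta),\qquad P_*=\mathbb E\,S'_k(\eta,S_k\eta),\qquad Z_*=\Sigma f^\parallel+\tfrac12S_kP_k.\end{gathered}$$
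Since $v_s^{(1)}=v_Q^{(1)}$ and $v_s^{(2)+}=v_Q^{(2)}$, the third and fourth derivatives of $\phi$ cancel in $(\mathcal A_1-\mathcal H_1)\phi$. What remains is
$$(\mathcal A_1-\mathcal H_1)\phi=\big(\mathbb E[v_s^{(4)+}-v_Q^{(4)}],\nabla_{\mathcal M}\phi\big)+\mathsf C:\nabla^2_{\mathcal M}\phi,$$
where
$$\mathsf C=(\beta-\tfrac13)\Pi f'\Pi+(\theta-\tfrac13)(S_u-\Sigma)+(\langle d\alpha\rangle+\tfrac12\theta^2)\Sigma.$$
As $x$ varies, $\mathsf C$ is a symmetric tensor field on $\mathcal M$. Write $\operatorname{Div}\mathsf C=\operatorname{div}_{\mathcal M}\mathsf C+2\mathsf Cf^\parallel$. Lemma 2.3 and one integration by parts give
$$\int\mathcal A_1\phi\,d\mu_\infty=\int(J,\nabla_{\mathcal M}\phi)\,d\mu_\infty,\qquad J=\mathbb E[v_s^{(4)+}-v_Q^{(4)}]-\operatorname{Div}\mathsf C.\tag{4.7}$$

At the point with coordinate $v$, tangent vectors have the form $y+\psi'(v)y$, and the second fundamental form is $\psi''(v)-\psi'(v)^T\psi''(v)+O(|v|^2)$. Differentiating at $v=0$ gives
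$$\begin{gathered}\operatorname{Div}(\Pi f'\Pi)=\Pi(\operatorname{tr}_Tf''+f'H+2f'f^\parallel)+Z,\\ \operatorname{Div}S_u=Z+u_kP_k+2S_uf^\parallel-Z_*,\qquad\operatorname{Div}\Sigma=2Z_*+P_*.\end{gathered}$$
Wick's formula and the symmetry of $f'$ give
$$\begin{gathered}\mathbb E\,S_{L_3(\beta)}\eta=\beta Z-Z_*,\qquad\mathbb E\,S'_{L_2}(\eta,\eta)=u_kP_k-P_*,\\ \mathbb E\,S_{\omega(\eta)L_2}\eta=(u_lS_k-S_kS_l)\Omega_{kl},\qquad\mathbb E\,S_\nu S_{\omega(\eta)\nu}\eta=S_kS_l\Omega_{lk},\\ \mathbb E\,S_{\omega(\eta)\nu}S_\nu\eta=\mathbb E\,S_{\omega(S_\nu\eta)\nu}\eta=S_kS_l\Omega_{kl},\\ \mathbb E\,S_\nu^2\Omega(\nu,\nu)=\Sigma\Omega_{kk}+S_kS_l(\Omega_{kl}+\Omega_{lk}).\end{gathered}$$
Inserting (4.3)–(4.6) in (4.7), we find
$$\begin{aligned}
J={}&(b^Tc-2\beta+\tfrac12)\Pi f'f^\parallel+\tfrac12(b^Td^2-2\beta+\tfrac12)\Pi(\operatorname{tr}_Tf''+f'H)\\
&+b^T(\bar\delta c)\Pi f'f^\perp+\tfrac12b^Te^2\,\Pi(\operatorname{tr}_Nf''-f'H)-b^T(d\gamma)\Pi f'\Omega_{kk}\\
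&+(\langle c\rangle-2\theta+\tfrac12)S_uf^\parallel+\tfrac12(\langle d^2\rangle-2\theta+\tfrac12)(u_kP_k-P_*)\\
&+\big(\langle Ae\rangle+(1-\beta)(1-\theta)-\tfrac12\big)Z+(\langle d\hat Ac\rangle-\chi)\Sigma f^\parallel\\
&+\tfrac12(\langle d\hat Ad^2\rangle-\chi)S_kP_k+(\langle d^2\alpha\rangle-\langle d\alpha\rangle-\tfrac12\theta^2)P_*\\
&-\langle\bar\delta Ae\rangle(n_k,f'n_l)\Omega_{kl}+\tfrac12\langle d\hat Ae^2\rangle\big(H_lS_k\Omega_{lk}-\mathbb E\,S_\nu\Gamma(\nu,\nu)\big)\\
&+\langle d\gamma^2\rangle\,\mathbb E\,S_\nu\Omega(\nu,\omega(\nu)\nu)+J_\pi,
\end{aligned}\tag{4.8}$$
where
$$\begin{aligned}J_\pi={}&-(\pi_1S_u+\pi_7\Sigma)\Omega_{kk}+(\tfrac12\pi_4H_l-\pi_2f^\perp_l)S_k\Omega_{kl}-\pi_3f^\perp_lS_k\Omega_{lk}\\&+(\pi_5-\pi_7)S_kS_l\Omega_{kl}+(\pi_6-\pi_7)S_kS_l\Omega_{lk}.\end{aligned}$$
For $q=1$, this reduces to
$$J_\pi=\big[-(\pi_1+\pi_2+\pi_3)f_1^\perp S_1+\tfrac12(\pi_1+\pi_4)H_1S_1+(\pi_5+\pi_6-3\pi_7)S_1^2\big]\Omega_{11}.$$
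Thus (C1)–(C6) imply $J=0$, which proves sufficiency.

### 4.4 Necessity of (C2)–(C6)

The tensors $f,f',f'',\psi'',\psi''',\Omega,\Gamma$ and $\omega|_N$ can be prescribed independently at $x$, subject to their symmetries. To do so, take $V$ and $\psi$ polynomial, and take for $\zeta$ a polynomial in $(v,r)$ that vanishes at $r=0$. Then apply Lemma 2.2.

Suppose that the order is two on all problems. By (4.7), $\operatorname{div}_{\mathcal M}J+2(f^\parallel,J)=0$. Split $J=J_0+J_1+J_2$ according to the degree in $V$. Rescaling $V$ gives
$$(f^\parallel,J_2)=0,\qquad2(f^\parallel,J_1)=-\operatorname{div}_{\mathcal M}J_2,\qquad2(f^\parallel,J_0)=-\operatorname{div}_{\mathcal M}J_1.$$
By (4.8), each $J_i$ is an affine function of $f^\parallel$ with symmetric linear part. So $(f^\parallel,J_i)=0$ for all data forces $J_i=0$ for all data. We obtain successively $J_2=J_1=J_0=0$.

We now isolate the terms of (4.8), in the following order.

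- The tensors $\Gamma$, $\omega|_N$, $\Pi\operatorname{tr}_Tf''$, $\Pi\operatorname{tr}_Nf''$ and $\Pi^\perp f'\Pi^\perp$ each occur in a single term.
- The two terms containing $\Pi f'\Pi$ are separated by $f^\parallel$, and the two remaining terms containing $\Pi f'\Pi^\perp$ are separated by $f^\perp$.
- The terms $S_uf^\parallel$ and $\Sigma f^\parallel$ are separated by $f^\perp$.
- Of the three terms containing $\psi'''$, only one contains $f^\perp$. Since $m\ge2$, a harmonic cubic can give $P_k=0$ and $P_*\ne0$, which separates the other two.

This proves (C2)–(C5) and leaves $J_\pi=0$. For $q=1$, the expressions $f_1^\perp S_1$, $(\operatorname{tr}S_1)S_1$ and $S_1^2$ are linearly independent when $m\ge2$, which gives (C6).

For $q\ge2$, let $\Omega_{12}$ be the only nonzero $\Omega_{kl}$. Varying $f^\perp$ gives $\pi_2=\pi_3=0$. The matrices $H_2S_1$, $S_1S_2$ and $S_2S_1$ are linearly independent for
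$$S_1=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad S_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
padded with zeros. Hence $\pi_4=0$ and $\pi_5=\pi_6=\pi_7$. The first term of $J_\pi$ then gives $\pi_1=\pi_7=0$. This completes the proof of Theorem 3.1. ∎

## 5 Proof of the order barrier

Suppose that, for every problem of dimensions $(m,q)$ with $V=0$, some family of invariant measures satisfies (3.4). We compute one step on a family of graphs and deduce that a strictly positive quantity vanishes. The auxiliary notation of Section 4 is not used here.

### 5.1 A local identity

Let $\phi_h=\phi-h\mathcal B_0\phi+h^2(\mathcal B_0^2-\mathcal B_1)\phi$, so that $\bar P_h\phi_h=\phi+O(h^3)$. Applying (3.4) to each term of $\phi_h$ gives
$$\int\phi\,d\mu^h=\int\phi R\,d\mu_\infty+O(h^3),\qquad R=R_0+hR_1+h^2R_2.$$
Here $R_0=1$, and $R_1,R_2$ are smooth functions of finitely many derivatives of $\zeta$. By (2.2),
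$$\sum_{i+j=l}\mathcal A_i^*R_j=0,\qquad l=0,1,2.$$
These identities are local. By Lemma 2.2, on any manifold of these dimensions, one step preserves the density $R$ up to $O(h^4)$, in the sense of formal power series.

### 5.2 One step on a family of graphs

It suffices to treat $m=4$ and $q=1$. Further tangential coordinates, and further constraints $z_2=\dots=z_q=0$, decouple. For $(v,z)\in\mathbb R^4\times\mathbb R$, take
$$\zeta=e^{\vartheta}(z-\psi),\qquad\psi=w_1+w_2,\qquad\vartheta=w_3+w_4,\qquad w_i=\varepsilon_ie^{k_iv_i}.$$
Then $g=e^\vartheta\big(-\nabla\psi+(z-\psi)\nabla\vartheta,\,1\big)$.

We keep only the Taylor terms that are multilinear in the amplitudes. In other words, we compute with $\varepsilon_i^2=0$. The surface measure is then $dv$, and $R=R(w)$ is a multilinear polynomial in the $w_i$ whose coefficients are polynomials in $h$ and $k$. Put
$$\kappa_i=\tfrac12hk_i^2,\qquad t_j=|d_s-d_j|^2,\qquad\varrho_j=(d_j,d_s).$$

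Let $(\eta^j,\sqrt h\,\nu_j)$ be the noise term of stage $j$. The index $j=0$ denotes the starting point, with $d_0=0$ and $t_0=1$. The $i$th component of $g$ is a multiple of $\varepsilon_i$. Hence the value of $w_i$ at stage $j$ is exactly
$$w_{ij}=w_i(v)e^{k_i\eta_i^j}.$$
Define
$$T_j=h^{-1/2}\sum_{i=1,2}(w_{i0}-w_{ij}),\qquad B_j=2h^{-1/2}\sum_{i=1,2}\kappa_iw_{ij},\qquad C_j=2\sum_{i=3,4}\kappa_iw_{ij}.$$
With $\vartheta_j=w_{3j}+w_{4j}$, write $\langle a\rangle_*=\langle e^\vartheta a\rangle/\langle e^\vartheta\rangle$.

At stage $j$ we have $z-\psi=\sqrt h\,\bar\delta_j(\nu_j+T_j)$. The last constraint gives $\lambda_s\langle e^\vartheta\rangle=-\sqrt h(\nu_s+T_s)$. The step therefore maps $v$ to $v+\eta^s+u$, where $u_i$ is a multiple of $w_i$ and
$$\sum_ik_iu_i=(\nu_s+T_s)L,\qquad L=\langle B-\bar\delta C(\nu+T)\rangle_*.$$

Since $u_i^2=0$, we have
$$\phi(v+\eta^s+u)=\sum_{I\subset\{1,2,3,4\}}\Big(\prod_{i\in I}u_i\Big)\partial_I\phi(v+\eta^s).$$
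Take $\phi$ compactly supported, integrate against $R\,dv$, substitute $v'=v+\eta^s$, and integrate by parts. Each derivative $\partial_i$ becomes a factor $-k_i$. The density after one step is thus the expectation of
$$R(w_{10},\dots,w_{40})\prod_i(1-k_iu_i)=R(w_{10},\dots,w_{40})\,e^{-(\nu_s+T_s)L},$$
in which $w_{ij}=w_i(v')e^{k_i(\eta_i^j-\eta_i^s)}$.

Every monomial contains at most one factor $w_{ij}$ for each $i$, and the spatial coordinates of the noise are independent. Averaging over $\eta$ therefore amounts to the substitution
$$w_{ij}\longmapsto w_ie^{t_j\kappa_i},$$
which we make from now on. The new density is $R(e^{\kappa_1}w_1,\dots,e^{\kappa_4}w_4)\,\mathcal P$, where $\mathcal P=\mathbb E\,e^{-(\nu_s+T_s)L}$.

Write $w_I=\prod_{i\in I}w_i$ and $\kappa_I=\sum_{i\in I}\kappa_i$. Taking logarithms in the identity of Section 5.1, we find that the coefficients of $w_I$ satisfy
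$$(\log\mathcal P)_I=(1-e^{\kappa_I})(\log R)_I+O(h^4).$$
At each power of $h$ this is a polynomial identity in $k$, so it also holds for complex $k$. Since $\log R=O(h)$, we conclude that
$$(\log\mathcal P)_I=O(h^2),\qquad\text{and}\qquad(\log\mathcal P)_I=O(h^4)\ \text{ whenever }\kappa_I=0.\tag{5.1}$$
The postprocessor no longer appears in these conditions.

It remains to compute $\mathcal P$. The variable $L$ is affine in the Gaussian variables $\nu_j$. Its mean is $\langle B-\bar\delta CT\rangle_*$, its variance is $|\langle\bar\delta Cd\rangle_*|^2$, and its covariance with $\nu_s$ is $-\langle\bar\delta C\varrho\rangle_*$. Conditioning on $\nu_s+T_s=a$ gives
$$\mathcal P=\int e^{-\Delta a^2/2-\Lambda a-T_s^2/2}\frac{da}{\sqrt{2\pi}}=\Delta^{-1/2}\exp\Big(\frac{\Lambda^2}{2\Delta}-\frac{T_s^2}2\Big),$$
where
$$\Delta=(1-\langle\bar\delta C\varrho\rangle_*)^2-|\langle\bar\delta Cd\rangle_*|^2,\qquad\Lambda=\langle B\rangle_*-T_s-\langle\bar\delta C(T-\varrho T_s)\rangle_*.$$
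Let $\varphi(\kappa)=(e^\kappa-1)/\kappa$. Then $\Lambda=h^{-1/2}\sum_{i=1,2}w_i\kappa_i\ell(\kappa_i)$, with
$$\ell(\kappa)=2\langle e^{t\kappa}\rangle_*-\varphi(\kappa)-\Big\langle\bar\delta C\Big(\frac{e^\kappa-e^{t\kappa}}\kappa-\varrho\varphi(\kappa)\Big)\Big\rangle_*.$$
Consequently
$$\log\mathcal P=-\tfrac12\log\Delta+\frac{\kappa_1\kappa_2}hw_1w_2\,\Theta,\qquad\Theta=\frac{\ell(\kappa_1)\ell(\kappa_2)}\Delta-\varphi(\kappa_1)\varphi(\kappa_2).\tag{5.2}$$
Neither $\Delta$ nor $\Theta$ contains $w_1$ or $w_2$. The factor $\kappa_1\kappa_2/h$ is of order $h$, so (5.1) constrains $\Theta$ through degree two in the $\kappa_i$.

### 5.3 The contradiction

We work modulo terms of degree three in the $\kappa_i$. Put
$$\mathcal E(a)=\langle\bar\delta a\rangle,\qquad\mathsf s=|\mathcal E(d)|^2\ge0,\qquad\mathsf v=\langle t^2\rangle-\langle t\rangle^2,\qquad N_l=w_3\kappa_3^l+w_4\kappa_4^l.$$
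To first degree, $\langle a\rangle_*=\langle a\rangle+N_1(\langle ta\rangle-\langle t\rangle\langle a\rangle)$. Since $C=2N_1+2tN_2$, we get
$$\langle\bar\delta Ca\rangle_*=2(N_1-\langle t\rangle N_1^2)\,\mathcal E(a)+2(N_2+N_1^2)\,\mathcal E(ta).\tag{5.3}$$
Note that $N_1^2=2w_3w_4\kappa_3\kappa_4$.

The first condition in (5.1), with $I=\{3\}$, gives $\mathcal E(\varrho)=0$. Hence
$$\Delta=1-4(N_2+N_1^2)\mathcal E(t\varrho)-4\mathsf sN_1^2.$$
The second condition, with $I=\{3,4\}$, now yields
$$\mathcal E(t\varrho)=-\mathsf s,\qquad\Delta=1+4\mathsf sN_2.$$

Set $y=1-t-\varrho$. The last bracket in the definition of $\ell(\kappa)$ equals $y+\frac\kappa2(y+ty+t\varrho)+O(\kappa^2)$. The coefficient of $w_3$ in $\Theta$ thus has linear part $-4\kappa_3\mathcal E(y)$. Taking $I=\{1,2,3\}$ gives $\mathcal E(y)=0$. By (5.3),
$$\ell(\kappa)=\ell_0(\kappa)+(2\mathsf v+\mathsf s)\kappa N_1-2(N_2+N_1^2)\mathcal E(ty),$$
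where $\ell_0(\kappa)=1+(2\langle t\rangle-\frac12)\kappa+(\langle t^2\rangle-\frac16)\kappa^2$. Therefore
$$\begin{aligned}\Theta={}&\ell_0(\kappa_1)\ell_0(\kappa_2)-\varphi(\kappa_1)\varphi(\kappa_2)+(2\mathsf v+\mathsf s)(\kappa_1+\kappa_2)N_1\\&-4(N_2+N_1^2)\mathcal E(ty)-4\mathsf sN_2.\end{aligned}$$

We apply the second condition in (5.1) three more times.

- For $I=\{1,2,3,4\}$, it gives $\mathcal E(ty)=0$.
- For $I=\{1,2,3\}$, where $\kappa_1+\kappa_2=-\kappa_3$, it then gives $2\mathsf v+5\mathsf s=0$.
- For $I=\{1,2\}$, it gives $\ell_0(\kappa)\ell_0(-\kappa)=1+\kappa^2/12$. This says $2\langle t^2\rangle-\frac13-(2\langle t\rangle-\frac12)^2=\frac1{12}$, that is, $\mathsf v=\frac1{12}+(\langle t\rangle-\frac12)^2$.

The last two relations combine to
$$\frac1{12}+\Big(\sum_j\hat b_j|d_s-d_j|^2-\frac12\Big)^2+\frac52\Big|\sum_j\hat b_j(1-\delta_j)d_j\Big|^2=0.$$
This is impossible for real coefficients, and Theorem 3.5 is proved. ∎

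## References

[1] A. Abdulle, G. Vilmart and K. C. Zygalakis. High order numerical approximation of the invariant measure of ergodic SDEs. *SIAM J. Numer. Anal.* 52, 2014.

[2] H. C. Andersen. Rattle: a "velocity" version of the Shake algorithm for molecular dynamics calculations. *J. Comput. Phys.* 52, 1983.

[3] E. Bronasco, A. Busnot Laurent and B. Huguet. High order integration of stochastic dynamics on Riemannian manifolds with frozen flow methods. Preprint, 2025.

[4] E. Bronasco and A. Laurent. Hopf algebra structures for the backward error analysis of ergodic stochastic differential equations. arXiv:2407.07451.

[5] A. Busnot Laurent and S. Macé. Post-processed frozen-flow methods for the long time sampling of ergodic dynamics on Riemannian manifolds. arXiv:2606.06150.

[6] M. Creutz and A. Gocksch. Higher-order hybrid Monte Carlo algorithms. *Phys. Rev. Lett.* 63, 1989.

[7] S. Duane, A. D. Kennedy, B. J. Pendleton and D. Roweth. Hybrid Monte Carlo. *Phys. Lett. B* 195, 1987.

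[8] W. B. Gragg. On extrapolation algorithms for ordinary initial value problems. *SIAM J. Numer. Anal.* 2, 1965.

[9] E. Hairer, C. Lubich and G. Wanner. *Geometric Numerical Integration*. Second edition, Springer, 2006.

[10] A. Laurent. A uniformly accurate scheme for the numerical integration of penalized Langevin dynamics. arXiv:2110.03222.

[11] A. Laurent and G. Vilmart. Order conditions for sampling the invariant measure of ergodic stochastic differential equations on manifolds. *Found. Comput. Math.* 22, 2022. Statements and tables are cited from arXiv:2006.09743.

[12] B. Leimkuhler and C. Matthews. Rational construction of stochastic numerical methods for molecular sampling. *Appl. Math. Res. Express*, 2013.

[13] T. Lelièvre, M. Rousset and G. Stoltz. Langevin dynamics with constraints and computation of free energy differences. *Math. Comp.* 81, 2012.

[14] T. Lelièvre, M. Rousset and G. Stoltz. Hybrid Monte Carlo methods for sampling probability measures on submanifolds. *Numer. Math.* 143, 2019.

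[15] J. C. Mattingly, A. M. Stuart and M. V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. *SIAM J. Numer. Anal.* 48, 2010.

[16] J.-P. Ryckaert, G. Ciccotti and H. J. C. Berendsen. Numerical integration of the Cartesian equations of motion of a system with constraints: molecular dynamics of n-alkanes. *J. Comput. Phys.* 23, 1977.

[17] G. Vilmart. Postprocessed integrators for the high order integration of ergodic SDEs. *SIAM J. Sci. Comput.* 37, 2015.
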